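\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{tikz}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Quotients of the Davis complex are not topologically rigid]{A short proof that quotients of the Davis complex are not topologically rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 20F55; Secondary 20F67; 51F15; 57M10}

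\begin{document}

\begin{abstract}
Stark proved that the finite covers of the Davis orbicomplexes of one-ended right-angled Coxeter groups do not form a topologically rigid set. We give a short proof, using a defining graph with seven vertices and two covers of degree eight. Each cover is an annulus with four surfaces attached to its boundary, and one passes from the first to the second by sliding two of the surfaces across the annulus. The Coxeter group is hyperbolic and two-dimensional, and the covers have torsion-free fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A closed surface is determined up to homeomorphism by its fundamental group, while a finite graph is not. Between these two examples lie the spaces built by gluing surfaces along curves, for which either behavior can occur.

\begin{definition}
A set of spaces or orbicomplexes is {\it topologically rigid} if any two of its members with isomorphic fundamental groups are homeomorphic.
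\end{definition}

Lafont \cite{lafont} established rigidity for connected spaces obtained by gluing compact surfaces of negative Euler characteristic along their boundary circles, with at least three sheets at every circle. His theorem underlies the commensurability classifications of Crisp--Paoluzzi \cite{crisp-paoluzzi} and Dani--Stark--Thomas \cite{danistarkthomas} for certain right-angled Coxeter groups. One might hope for a similar theorem about the standard spaces associated to all such groups.

A finite simplicial graph $\G$ defines the {\it right-angled Coxeter group} $W_\G$, which is generated by one involution for each vertex, subject to the relations that adjacent vertices commute. This group acts on its {\it Davis complex} $\Sigma_\G$, and the quotient orbicomplex $\cD_\G$ is the {\it Davis orbicomplex}. The connected finite covers of $\cD_\G$ are the quotients of $\Sigma_\G$ by the finite-index subgroups of $W_\G$, and these subgroups are their fundamental groups. Stark showed that rigidity fails here, even for one-ended groups.

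\begin{thm}[Stark {\cite{stark-rigidity}}] \label{toprigidity}
The finite covers of the Davis orbicomplexes of one-ended right-angled Coxeter groups do not form a topologically rigid set. Indeed, there is a one-ended hyperbolic right-angled Coxeter group whose Davis orbicomplex has two finite covers that are homotopy equivalent but not homeomorphic.
\end{thm}

Stark's defining graph has $25$ vertices. She builds two towers of three double covers each, and compares the resulting orbicomplexes by thickening their singular graphs to planar surfaces. A second construction then removes the torsion, giving covers of degree $32$. Wu \cite{wu} extended this method to many cycles of generalized $\Theta$-graphs, and also found rigid sets of covers.

We prove Theorem~\ref{toprigidity} with a graph on seven vertices, given in Section~\ref{sec:Davis}. The two covers, given in Section~\ref{sec:covers}, have degree eight and are defined by a single formula. Each consists of an annulus with two one-holed tori and two one-holed Klein bottles attached to its boundary. In the first cover the tori share an end of the annulus; in the second they are at opposite ends. The homotopy type does not depend on which end a surface is attached to, but the homeomorphism type does. The fundamental groups are already torsion-free (Proposition~\ref{prop:tf}), so no second construction is needed.

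The strategy of changing the position of the singular set while keeping the attached surfaces is Stark's. The particular move used here is modeled on rearranging the pages of a book of $I$-bundles, as in Anderson--Canary \cite{andersoncanary}. Our surfaces come from labeling vertices by elements of $(\Z/2\Z)^2$, as in the small covers of Davis--Januszkiewicz \cite{davisjanuszkiewicz}.

Our graph is $\Theta(1,2,2)$ in the notation of \cite{danistarkthomas}, and it belongs to the family studied in \cite{crisp-paoluzzi}. There is no conflict with Lafont's theorem, since one of our pieces is an annulus. The annulus comes from a branch of length two, which the $3$-convexity hypothesis of \cite{danistarkthomas} excludes. The example shows that the rigidity statement for generalized $\Theta$-graphs recalled in the introduction of \cite{wu} must be read with that hypothesis.

\section{The Davis orbicomplex} \label{sec:Davis}

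\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9, dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=left:{$u$}] (u) at (0,0) {};
\node[dot,label=above:{$v$}] (v) at (2,0) {};
\node[dot,label=right:{$w$}] (w) at (4,0) {};
\node[dot,label=above:{$x_0$}] (x0) at (1.1,1) {};
\node[dot,label=above:{$y_0$}] (y0) at (2.9,1) {};
\node[dot,label=below:{$x_1$}] (x1) at (1.1,-1) {};
\node[dot,label=below:{$y_1$}] (y1) at (2.9,-1) {};
\draw (u)--(v)--(w);
\draw (u)--(x0)--(y0)--(w);
\draw (u)--(x1)--(y1)--(w);
\end{tikzpicture}
\caption{{\small Two pentagons sharing a path of length two.}}
\label{figure:graph}
\end{figure}

\begin{definition}[The group $W$] \label{def:W}
Let $\G$ be the union of the three paths $(u,v,w)$, $(u,x_0,y_0,w)$ and $(u,x_1,y_1,w)$, as in Figure~\ref{figure:graph}. Write $W=W_\G$, $\Sigma=\Sigma_\G$ and $\cD=\cD_\G$.
\end{definition}

A right-angled Coxeter group is one-ended if its graph is connected, is not complete, and is not separated by a complete subgraph \cite[Theorem 8.7.2]{davis-book}. It is hyperbolic if its graph has no induced $4$-cycle \cite[Corollary 12.6.3]{davis-book}. Deleting a complete subgraph from $\G$ leaves each pentagon connected and spares one of their common vertices $u,w$. The cycles of $\G$ have lengths $5$, $5$ and $6$. Hence $W$ is one-ended and hyperbolic.

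Since $\G$ has no triangles, $\Sigma$ is a square complex. It has vertex set $W$, an edge for each coset $g\la s\ra$ with $s$ a vertex of $\G$, and a square for each coset $g\la s,t\ra$ with $\{s,t\}$ an edge of $\G$. The group $W$ acts by left multiplication, and $\Sigma$ is contractible \cite[Proposition 7.3.4 and Theorem 8.2.13]{davis-book}. We use the following standard description of covers.

\begin{construction}[Covers of $\cD$ from permutations] \label{con:cover}
Let $W$ act transitively on the right of a finite set $\Omega$. Suppose that, for every edge $\{s,t\}$ of $\G$, the group $\la s,t\ra\cong(\Z/2\Z)^2$ acts freely. Form the square complex $X$ with
\begin{itemize}
\item vertex set $\Omega$;
\item an edge labeled $s$ for each orbit $\{\omega,\omega s\}$ of a generator $s$;
\item a square, with sides labeled $s,t,s,t$, for each orbit $\{\omega,\omega s,\omega st,\omega t\}$ with $\{s,t\}$ an edge of $\G$.
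\end{itemize}
Then $X$ is a cover of $\cD$ of degree $|\Omega|$ with no orbifold points. To see this, write $\Omega=H\backslash W$, where $H$ is a point stabilizer. The stabilizer in $H$ of a cell $g\la S\ra$ of $\Sigma$ is $H\cap g\la S\ra g^{-1}$, which is conjugate to the stabilizer in $\la S\ra$ of the point $Hg\in\Omega$. This group is trivial by hypothesis, because $S$ is contained in an edge of $\G$. So $H$ acts freely on $\Sigma$. The cells of $H\backslash\Sigma$ are the double cosets $Hg\la S\ra$, that is, the orbits listed above. Thus $X=H\backslash\Sigma$.
\end{construction}

\section{Two covers of $\cD$ are homotopy equivalent but not homeomorphic} \label{sec:covers}

Let $A=\{0,\alpha,\beta,\gamma\}$ be the group $(\Z/2\Z)^2$, written additively. For $\mu\in\{\beta,\gamma\}$, let the vertices of a path $(u,x,y,w)$ act on $A$ as the translations by $\alpha,\mu,\alpha,\beta$, respectively. Any two consecutive translations generate $A$. So the three rules of Construction~\ref{con:cover}, applied to this path, give a complex $F_\mu$ with vertex set $A$, eight edges and three squares. The edges labeled $u$ or $w$ form a circle $C$, with vertices $0,\alpha,\gamma,\beta$ in order, which does not depend on $\mu$.

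\begin{lemma} \label{lemma:surfaces}
The complexes $T=F_\beta$ and $K=F_\gamma$ are compact connected surfaces with boundary $C$. The surface $T$ is orientable and $K$ is not.
\end{lemma}

\begin{proof}
Each square contains all four vertices, and the link of each vertex is the path $(u,x,y,w)$. So $F_\mu$ is a compact connected surface with boundary $C$.

Let $Q$ be the square with labels $x,y$. The square with labels $u,x$ is a band joining the two $x$-sides of $Q$. It is untwisted, because its $u$-sides join the same pairs of vertices as the $y$-sides of $Q$. The square with labels $y,w$ is a band joining the two $y$-sides of $Q$. It is untwisted exactly when its $w$-sides join the same pairs of vertices as the $x$-sides of $Q$, that is, when $\mu=\beta$. A disk with bands attached is orientable exactly when no band is twisted.
\end{proof}

Both surfaces have Euler characteristic $-1$, so $T$ is a one-holed torus and $K$ is a one-holed Klein bottle.

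\begin{proof}[Proof of Theorem~\ref{toprigidity}]
Let $\Omega=A\times\{0,1\}$. Given a matrix $(m_{ij})_{i,j\in\{0,1\}}$ with entries in $\{\beta,\gamma\}$, let the generators of $W$ act on $\Omega$ by the involutions
\[
\begin{gathered}
(a,i)\,u=(a,i)\,y_j=(a+\alpha,\,i), \qquad (a,i)\,w=(a+\beta,\,i),\\
(a,i)\,x_j=(a+m_{ij},\,i), \qquad (a,i)\,v=(a,\,1-i).
\end{gathered}
\]
On each sheet $A\times\{i\}$, two adjacent vertices of the path $(u,x_j,y_j,w)$ act as distinct nonzero translations. The generator $v$ exchanges the sheets and commutes with $u$ and $w$. Hence the relations of $W$ hold, and $\la s,t\ra$ acts freely for every edge $\{s,t\}$ of $\G$. The action is transitive, since that of $\la u,v,w\ra$ is. Construction~\ref{con:cover} therefore gives a cover of $\cD$ of degree eight.

The cells of this cover are read off from the three paths of $\G$. The path $(u,v,w)$ contributes the annulus $N=C\times[0,1]$. On the sheet $A\times\{i\}$, the path $(u,x_j,y_j,w)$ contributes a copy of $F_{m_{ij}}$, attached to $N$ by the map $c\mapsto(c,i)$ on its boundary $C$. There are no other cells or identifications. Let $\cY$ and $\cZ$ be the covers given by the matrices
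\[
\begin{pmatrix}\beta&\beta\\ \gamma&\gamma\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\beta&\gamma\\ \beta&\gamma\end{pmatrix},
\]
respectively. Thus $\cY$ has two copies of $T$ at one end of $N$ and two copies of $K$ at the other, while $\cZ$ has one copy of each at each end. See Figure~\ref{figure:covers}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9]
\begin{scope}
\draw[very thick] (0,0)--(2,0) node[midway,above] {$N$};
\draw (0,0)--(-.8,.7) node[left] {$T$};
\draw (0,0)--(-.8,-.7) node[left] {$T$};
\draw (2,0)--(2.8,.7) node[right] {$K$};
\draw (2,0)--(2.8,-.7) node[right] {$K$};
\fill (0,0) circle (2.5pt);
\fill (2,0) circle (2.5pt);
\node at (1,-1) {$\cY$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[very thick] (0,0)--(2,0) node[midway,above] {$N$};
\draw (0,0)--(-.8,.7) node[left] {$T$};
\draw (0,0)--(-.8,-.7) node[left] {$K$};
\draw (2,0)--(2.8,.7) node[right] {$T$};
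\draw (2,0)--(2.8,-.7) node[right] {$K$};
\fill (0,0) circle (2.5pt);
\fill (2,0) circle (2.5pt);
\node at (1,-1) {$\cZ$};
\end{scope}
\end{tikzpicture}
\caption{{\small The two covers in cross-section. Dots stand for circles and segments stand for surfaces.}}
\label{figure:covers}
\end{figure}

Both spaces arise by attaching $T\sqcup T\sqcup K\sqcup K$ to $N$ along its boundary. The two attaching maps are homotopic, because $c\mapsto(c,0)$ and $c\mapsto(c,1)$ are homotopic in $N$. Attaching a CW complex along a subcomplex by homotopic maps gives homotopy equivalent spaces \cite[Proposition 0.18]{hatcher}. So $\cY$ and $\cZ$ are homotopy equivalent, and $\pi_1(\cY)\cong\pi_1(\cZ)$.

In either space, the points with no neighborhood homeomorphic to $\R^2$ are those of $\partial N$, where three sheets meet. The complement of this set has five components, namely the interiors of $N$ and of the four attached surfaces. By Lemma~\ref{lemma:surfaces}, exactly two of these are non-orientable. Their closures meet in $\cY$ and are disjoint in $\cZ$. So $\cY$ and $\cZ$ are not homeomorphic.
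\end{proof}

\subsection{Torsion-free covers}

The same two covers give the torsion-free form of the theorem, which is also due to Stark \cite{stark-rigidity}.

\begin{prop} \label{prop:tf}
The group $W$ has isomorphic torsion-free subgroups $H$ and $H'$ of index eight such that $H\backslash\Sigma$ and $H'\backslash\Sigma$ are not homeomorphic.
\end{prop}

\begin{proof}
Take $H=\pi_1(\cY)$ and $H'=\pi_1(\cZ)$. By Construction~\ref{con:cover}, these groups act freely on the contractible two-dimensional complex $\Sigma$, so they are torsion-free.
\end{proof}

\begin{remark}
If one allows a three-dimensional Davis complex and a nontrivial center, then interval bundles already prove Theorem~\ref{toprigidity}. Let $\Delta$ be a pentagon, so that $\Sigma_\Delta$ is a plane. Choose a torsion-free finite-index subgroup $G<W_\Delta$, which is the fundamental group of the closed hyperbolic surface $G\backslash\Sigma_\Delta$, and a surjection $\phi\colon G\to\Z/2\Z$. The cone on $\Delta$ defines the one-ended hyperbolic group $W_\Delta\times\Z/2\Z$, with Davis complex $\Sigma_\Delta\times[-1,1]$. The subgroups $\{(g,0) : g\in G\}$ and $\{(g,\phi(g)) : g\in G\}$ have finite index, and the corresponding quotients are the trivial and a twisted interval bundle over $G\backslash\Sigma_\Delta$. These are homotopy equivalent, but the first has two boundary components and the second has one. We have emphasized $\cY$ and $\cZ$ because, like Stark's examples, they are two-dimensional and have no free faces.
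\end{remark}

\end{document}
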